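\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
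\DeclareMathOperator{\Div}{div}

\title[Stein manifolds of finite Monge--Amp\`ere mass]{Stein manifolds of finite Monge--Amp\`ere mass and Demailly's algebraicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1985, Demailly characterized smooth affine varieties by three conditions: a plurisubharmonic exhaustion of finite Monge--Amp\`ere mass, a one-sided estimate for a Ricci potential, and the finiteness of the even Betti numbers. We show that the last condition cannot be omitted in any dimension $n\geq 2$. The counterexample is a simply connected Stein surface with trivial canonical bundle, built from an infinite tower of blow-ups. We then prove that the topological condition can be omitted once the estimate for the Ricci potential is made two-sided. The result is a purely analytic characterization of smooth affine varieties.
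\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this paper is the role of topology in recognizing affine varieties among Stein manifolds. An exhaustion function of finite Monge--Amp\`ere mass behaves like an ample divisor at infinity. We want to know whether, under a curvature bound, it prevents the manifold from having infinite topology.

There are two sides to the answer. In the first part, we distribute a finite mass over infinitely many birational models of a surface and obtain a counterexample. In the second part, we find an integrability condition which rules out all such examples.

\subsection{Background}

Stoll \cite{Sto80} and Burns \cite{Bur82} characterized $\C^n$ by means of an exhaustion satisfying a Monge--Amp\`ere equation. Mok \cite{Mok84} proved that certain complete K\"ahler manifolds of positive bisectional curvature are affine. Building on Mok's method, Demailly \cite{Dem85} found conditions that are necessary and sufficient for a complex manifold to be affine. We give a name to his analytic hypotheses.

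\begin{definition}\label{def:adm}
Let $X$ be a connected complex manifold of dimension $n$. Let $\varphi\geq 0$ be a smooth strictly plurisubharmonic (psh) exhaustion function on $X$, let $\psi$ be a smooth real function on $X$, and put $\beta=\ddc e^{\varphi}$. The pair $(\varphi,\psi)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\int_X(\ddc\varphi)^n<\infty$;
\item[(b)] $\Ric\beta\geq-\ddc\psi$, and $\psi\leq A(1+\varphi)$ for some constant $A\geq 0$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Demailly, \cite[\S9]{Dem85}}]\label{thm:Dem}
A connected complex manifold $X$ is biholomorphic to a smooth affine variety if and only if it carries an admissible pair and
\begin{enumerate}
\item[(c)] $\dim H^{2q}(X,\R)<\infty$ for all $q$.
\end{enumerate}
\end{theorem}

Condition (c) enters only at the end of the proof. From (a) and (b), Demailly deduces that $X$ is a countable union of Zariski open subsets, each of which is an algebraic variety. Such a union need not be algebraic, as the surface $\{yz=\sin x\}\subseteq\C^3$ shows, and (c) is used to extract a finite subcover. The memoir leaves the following question open.

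\begin{question}\label{que:main}
Is condition \textup{(c)} needed in Theorem~\ref{thm:Dem}? In other words, is every manifold with an admissible pair affine?
\end{question}

For $n=1$, condition (c) always holds. For complete K\"ahler manifolds of non-negative bisectional curvature and maximal volume growth, Liu \cite{Liu16} proved algebraicity with no topological hypothesis. For admissible pairs, as far as we know, the question has remained open in every dimension $n\geq 2$.

\subsection{Main results in Part~\ref{part:1}}

The answer is that (c) is needed.

\begin{theorem}[= Theorem~\ref{thm:counter}]\label{thm:A}
For each $n\geq 2$, there is a simply connected Stein manifold $X$ of dimension $n$, with trivial canonical bundle, which carries an admissible pair $(\varphi,\psi)$ and satisfies
\[
\dim H^2(X,\R)=\infty.
\]
Moreover, the ring of holomorphic functions $h$ with $|h|\leq e^{C(1+\varphi)}$ for some $C$ is not Noetherian.
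\end{theorem}

In particular, $X$ does not even have the homotopy type of an algebraic variety.

For $n=2$, the manifold is obtained by attaching infinitely many affine lines to $\C^*\times\C$, all of them over $x=0$. Affine surfaces with finitely many such lines are classical, see \cite{Fie94}. With infinitely many lines, two requirements compete. The curvature bound will come from a single $2$-form having neither a zero nor a pole along any of the lines, and this restricts the blow-ups that we may perform. On the other hand, the lines must escape to infinity with respect to a function of finite mass. We meet the first requirement by a sequence of blow-ups that reproduces a double pole of the $2$-form at each stage. We meet the second by choosing each center only after the weight of the current model in $\varphi$ has been fixed.

\subsection{Main results in Part~\ref{part:2}}

Condition (b) bounds $\psi$ only from above. A weak lower bound turns out to be a substitute for (c).

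\begin{theorem}[= Theorem~\ref{thm:int}]\label{thm:B}
Let $(\varphi,\psi)$ be an admissible pair on $X$. Assume that
\begin{enumerate}
\item[(d)] $\int_X e^{-\psi-k\varphi}\beta^n<\infty$ for some $k\geq 0$.
\end{enumerate}
Then $X$ is biholomorphic to a smooth affine variety.
\end{theorem}

The standard admissible pair on an affine variety satisfies (d). We therefore obtain a criterion in which topology does not appear.

\begin{theorem}[= Theorem~\ref{thm:crit}]\label{thm:C}
A connected complex manifold $X$ of dimension $n$ is biholomorphic to a smooth affine variety if and only if there are a smooth strictly psh exhaustion $\varphi\geq 0$, a smooth function $\psi$ and a constant $A$ such that
\[
\int_X(\ddc\varphi)^n<\infty,\qquad \Ric(\ddc e^{\varphi})\geq-\ddc\psi,\qquad |\psi|\leq A(1+\varphi).
\]
\end{theorem}

Neither half of the last inequality can be dropped, by Theorem~\ref{thm:A} and Example~\ref{ex:punct}. Taking $\psi=0$, we see for instance that $X$ is affine whenever $\varphi$ has finite mass and $\ddc e^{\varphi}$ has non-negative Ricci curvature.

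The proof of Theorem~\ref{thm:B} starts from Demailly's algebraic charts, and our task is to show that finitely many of them cover $X$. Condition (d) provides a finite measure with non-negative Ricci curvature. From the strong openness theorem \cite{GZ15}, we deduce that the Jacobian of one generically finite map $X\to\C^n$ vanishes to bounded order at all points of $X$. It follows that every point of $X$ is reached by lifting a polynomial arc of bounded degree. A compactness argument for these arcs completes the proof.

\subsection{Conventions}

We write $\ddc=\frac{\mathrm{i}}{2\pi}\partial\bar\partial$ and $\rd u\wedge\dc u=\frac{\mathrm{i}}{2\pi}\partial u\wedge\bar\partial u$. The Ricci form is $\Ric\beta=-\ddc\log\det\beta$, with the determinant taken in local coordinates. So the curvature inequality in (b) says that $\psi-\log\det\beta$ is psh in each chart. The Lebesgue volume form of $\C^n$ is denoted by $\rd\lambda$. A curve and its strict transforms are denoted by the same letter.

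\part{A counterexample}\label{part:1}

\section{Preliminaries}\label{sec:prel}

We collect here the known results that we use. Only Lemma~\ref{lma:boundary} is needed in Part~\ref{part:1}.

\subsection{Boundaries of surfaces}

The argument for the next lemma goes back to Goodman \cite{Goo69}.

\begin{lemma}\label{lma:boundary}
Let $S$ be a smooth projective surface and let $B\subseteq S$ be a connected curve. Suppose that two components $G,H$ of $B$ satisfy $G^2=H^2=0$ and $G\cdot H=1$. Then there is a base-point free effective divisor $D$ with support $B$ and with the following property. If $1,h_1,\ldots,h_N$ is a basis of $H^0(S,\cO(D))$, viewed as a space of rational functions, then
\[
\iota=(h_1,\ldots,h_N)\colon S\setminus B\rightarrow\C^N
\]
is proper, and it is an immersion away from the compact curves contained in $S\setminus B$.
\end{lemma}

\begin{proof}
The divisor $D=G+H$ has positive degree on each of its components. If $C$ is a further component of $B$ meeting $D$, then $mD+C$ has the same property for large $m$. Since $B$ is connected, we arrive at an effective divisor $D$ with support $B$ such that $\cO_D(D)$ is ample. By \cite[Theorem~III.4.2]{Har70}, the large multiples of such a divisor are base-point free and define birational morphisms.

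Replace $D$ by a large multiple. The morphism then has normal image and connected fibers, so it is an isomorphism away from the curves $C$ with $D\cdot C=0$. These are the curves disjoint from $B$. The map $\iota$ is proper because $B$ is the inverse image of the hyperplane at infinity.
\end{proof}

\subsection{Demailly's charts}

Let $(\varphi,\psi)$ be an admissible pair on $X$. For a regular value $r$ of $\varphi$, Stokes' formula gives
\[
\int_{\{\varphi<r\}}\beta^n=e^{nr}\int_{\{\varphi=r\}}\dc\varphi\wedge(\ddc\varphi)^{n-1}=e^{nr}\int_{\{\varphi<r\}}(\ddc\varphi)^n.
\]
Hence, by (a),
\begin{equation}\label{eq:finite}
\int_X e^{-(n+1)\varphi}\beta^n<\infty.
\end{equation}
Following \cite{Dem85}, put
\[
\cA=\Bigl\{h\in\cO(X): \int_X|h|^pe^{-C\varphi}\beta^n<\infty\text{ for some }p,C>0\Bigr\}.
\]
By \eqref{eq:finite}, the integral remains finite when $C$ is large and $p$ is decreased. It follows that $\cA$ is a $\C$-algebra. For $g\in\cA$, write $X_g=\{g\neq 0\}$.

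The next statement is the part of the proof of Theorem~\ref{thm:Dem} that precedes the use of (c).

\begin{theorem}[{\cite[\S8, \S\S11--13]{Dem85}}]\label{thm:charts}
Let $(\varphi,\psi)$ be an admissible pair on $X$.
\begin{enumerate}
\item Any $n+1$ elements of $\cA$ are algebraically dependent over $\C$.
\item For each $x\in X$, there are $g\in\cA$ with $g(x)\neq 0$ and $\Phi\in\cA^N$ such that $\Phi$ maps $X_g$ biholomorphically onto a smooth Zariski open subset of an irreducible algebraic subvariety of $\C^N$.
\end{enumerate}
\end{theorem}

We call such an $X_g$, with the algebraic structure given by $\Phi$, an \emph{algebraic chart}. A holomorphic function on a smooth irreducible variety is regular if it is algebraic over the function field. So by (1), every element of $\cA$ is regular on every algebraic chart. In particular, $\cA$ has countable dimension as a vector space.

\subsection{Three further tools}

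\begin{theorem}[Ohsawa--Takegoshi, \cite{OT87}]\label{thm:OT}
Let $Y$ be a Stein manifold of pure dimension $m$, let $w$ be a psh function on $Y$, and let $s\in\cO(Y)$ satisfy $\rd s\neq 0$ on $Z=\{s=0\}$. Let $\alpha$ be a holomorphic $(m-1)$-form on $Z$ with $\int_Z e^{-w}|\alpha\wedge\bar\alpha|<\infty$. Then there is a holomorphic $m$-form $\alpha'$ on $Y$, equal to $\alpha\wedge\rd s$ along $Z$, such that
\[
\int_Y\frac{e^{-w}}{(1+|s|^2)^2}|\alpha'\wedge\overline{\alpha'}|\leq C\int_Z e^{-w}|\alpha\wedge\bar\alpha|.
\]
Here $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Guan--Zhou, \cite{GZ15}]\label{thm:GZ}
Let $w$ be psh and $h$ be holomorphic near $0\in\C^n$. If $|h|^2e^{-w}$ is integrable near $0$, then so is $|h|^2e^{-(1+\epsilon)w}$ for some $\epsilon>0$.
\end{theorem}

\begin{lemma}[Lang, \cite{Lan52}]\label{lma:null}
Consider a system of polynomial equations over $\C$ in countably many unknowns. If every finite subsystem has a solution, then the whole system has one.
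\end{lemma}

\begin{proof}
The equations generate a proper ideal, so they lie in a maximal ideal. Its residue field has countable dimension over $\C$. It contains no transcendental element $t$, since the uncountably many elements $(t-a)^{-1}$, $a\in\C$, would be linearly independent. So the residue field is $\C$.
\end{proof}

\section{An infinite tower of blow-ups}\label{sec:tower}

\subsection{The tower}

Let $S_0=\mathbb{P}^1\times\mathbb{P}^1$, with affine coordinates $(x,y)$. Put
\[
G=\{x=\infty\},\qquad H=\{y=\infty\},\qquad M_0=\{x=0\},\qquad \sigma=\frac{\rd x\wedge\rd y}{x^2}.
\]
Then $\Div\sigma=-2H-2M_0$.

Suppose that $S_j$ and a component $M_j$ of its fiber $\{x=0\}$ have been constructed. Choose a point $p_j\in M_j$ lying neither on $H$ nor on another component of this fiber. Define $\rho_j\colon S_{j+1}\to S_j$ as the composition of three blow-ups:
\begin{enumerate}
\item blow up $p_j$, and call the exceptional curve $F_j$;
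\item blow up the point $F_j\cap M_j$, and call the exceptional curve $M_{j+1}$;
\item blow up a point of $F_j\setminus M_{j+1}$, and call the exceptional curve $E_j$.
\end{enumerate}
The points $p_j$ are arbitrary in this section. They will be specified in Section~\ref{sec:exh}.

The curves that we have named form a simple normal crossing divisor on $S_j$, with dual graph
\[
\begin{array}{ccccccccccccc}
G&-&H&-&M_0&-&M_1&-&M_2&-&\cdots&-&M_j\\
&&&&&&|&&|&&&&|\\
&&&&&&F_0&&F_1&&&&F_{j-1}\\
&&&&&&|&&|&&&&|\\
&&&&&&E_0&&E_1&&&&E_{j-1}
\end{array}
\]
No point of $G\cup H$ is ever blown up, so $G^2=H^2=0$ and $G\cdot H=1$ on each $S_j$.

\begin{lemma}\label{lma:div}
On $S_j$, we have
\[
\Div\sigma=-2H-2\sum_{i\leq j}M_i-\sum_{i<j}F_i.
\]
The function $x$ vanishes to order $2^i$ along each of $M_i$, $F_i$ and $E_i$.
\end{lemma}

\begin{proof}
When a point is blown up, the order of a $2$-form along the exceptional curve is $1$ plus the multiplicity of its divisor at the point. If $\sigma$ has order $-2$ along $M_i$, its orders along $F_i$, $M_{i+1}$ and $E_i$ are therefore
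\[
1-2=-1,\qquad 1-2-1=-2,\qquad 1-1=0.
\]
If $x$ has order $m$ along $M_i$, its orders along the same curves are $m$, $2m$ and $m$.
\end{proof}

Consider the following reduced curves on $S_j$, where terms with negative indices are omitted:
\[
B_j=G\cup H\cup\bigcup_{i\leq j-1}M_i\cup\bigcup_{i\leq j-2}F_i,\qquad C_j=B_j\cup M_j\cup F_{j-1}.
\]
Put
\[
U_j=S_j\setminus B_j,\qquad X_j=S_j\setminus C_j\subseteq U_j.
\]
Thus $X_j$ is the disjoint union of $X_0=\C^*\times\C$ and the affine lines $E_i^{\circ}=E_i\setminus F_i$ for $i<j$.

We have $p_j\in U_j\setminus X_j$, and $B_{j+1}$ is the strict transform of $C_j$. Hence $\rho_j$ maps $U_{j+1}$ to $U_j$, and it identifies $X_j$ with an open subset of $X_{j+1}$. Under this identification,
\begin{equation}\label{eq:UX}
U_{j+1}\setminus\rho_j^{-1}(p_j)=X_j.
\end{equation}

\subsection{The limit surface}

Define
\[
X=\bigcup_{j\geq 0}X_j.
\]
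As an increasing union of connected complex surfaces along open embeddings, $X$ is a connected, Hausdorff, second countable complex surface. The blow-downs induce holomorphic maps $\pi_j\colon X\to U_j$. The map $\pi_j$ is the inclusion on $X_j$, and
\begin{equation}\label{eq:pi}
\pi_j(X\setminus X_j)=\{p_j\}.
\end{equation}

\begin{proposition}\label{prop:top}
The form $\sigma$ is holomorphic and nowhere zero on $X$. The surface $X$ is simply connected, and $H_2(X,\Z)$ is a free abelian group of infinite rank.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lma:div}.

The complement of $X_0$ in $X$ is a closed submanifold whose components are the lines $E_i^{\circ}$. So the map $\Z=\pi_1(X_0)\to\pi_1(X)$ is surjective. By Lemma~\ref{lma:div}, a small loop around $E_i^{\circ}$ represents $2^i\in\Z$. Taking $i=0$, we find that $\pi_1(X)$ is trivial.

By the Thom isomorphism, $H_2(X,X_0;\Z)=\bigoplus_{i\geq 0}\Z$. Since $H_2(X_0,\Z)=0$, the group $H_2(X,\Z)$ is the kernel of a homomorphism $\bigoplus_{i\geq 0}\Z\to H_1(X_0,\Z)=\Z$.
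\end{proof}

\subsection{Potentials on the models}

The curve $B_j$ is connected. A compact curve in $U_j$ is disjoint from $G$ and $H$, so it lies in the fiber $\{x=0\}$. From the dual graph, the only such irreducible curves are $F_{j-1}$ and $E_{j-1}$.

Lemma~\ref{lma:boundary} gives a divisor $D_j$ with support $B_j$ and a proper map $\iota_j\colon U_j\to\C^{N_j}$, which is an immersion outside $F_{j-1}\cup E_{j-1}$. For $j=0$, we take $D_0=G+H$ and $\iota_0=(x,y,xy)$. Put
\[
\varphi_j=\log(1+|\iota_j|^2),\qquad \theta_j=\ddc\varphi_j+\rd\varphi_j\wedge\dc\varphi_j.
\]
Then $\varphi_j\geq 0$ is a smooth psh exhaustion of $U_j$. These objects depend only on $S_j$, and not on the choice of $p_j$. We keep the same notation for their pull-backs to later models and to $X$.

\begin{lemma}\label{lma:mixed}
Let $i\leq j$. Then
\[
\int_{X_0}\ddc\varphi_i\wedge\ddc\varphi_j=D_i\cdot D_j,
\]
where the intersection number is computed on $S_j$. Moreover, there is a constant $c_{ij}>0$ such that
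\[
\theta_i\wedge\theta_j\leq c_{ij}(1+|x|^2)\,\sigma\wedge\bar\sigma\qquad\text{on }X_0.
\]
\end{lemma}

\begin{proof}
The form $\ddc\varphi_i$ extends to $S_j$ as the pull-back of the Fubini--Study form by the morphism defined by $D_i$. This extension represents the class of $D_i$, which gives the first assertion.

Locally on $S_j$, we have $\varphi_i=-\log|s|^2+(\text{a smooth function})$, where $s$ is an equation of the pull-back of $D_i$. That divisor is supported on $C_j$. Hence $\partial\varphi_i$ is a smooth section of $\Omega^1_{S_j}(\log C_j)$, and $\theta_i$ is a smooth Hermitian form on the dual bundle. The same holds for $\theta_j$. So if $\tau$ is a local generator of $K_{S_j}+C_j$, then $\theta_i\wedge\theta_j$ is locally bounded by a multiple of $\tau\wedge\bar\tau$.

By Lemma~\ref{lma:div}, the meromorphic function $\tau/\sigma$ has divisor $H+\sum_{l\leq j}M_l-G$ on its domain. Therefore $|\tau/\sigma|^2/(1+|x|^2)$ is locally bounded. We conclude by the compactness of $S_j$.
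\end{proof}

\section{The exhaustion function}\label{sec:exh}

\subsection{The choice of weights and centers}

We now choose numbers $\delta_j>0$ and the points $p_j$, in the order
\[
\delta_0,\ p_0,\ \delta_1,\ p_1,\ \delta_2,\ p_2,\ \ldots
\]
As soon as $X_i$ is defined, fix a Riemannian metric on it and an exhaustion by compact sets $K_{i,m}$, $m\geq 0$.

Put $\delta_0=1$. For $j\geq 1$, once $S_j$ is known, choose $0<\delta_j\leq 2^{-j}$ so small that for all $i\leq j$,
\begin{equation}\label{eq:delta}
\delta_j\|\varphi_j\|_{C^j(K_{i,j})}\leq 2^{-j},\qquad \delta_j\,(D_i\cdot D_j)\leq 2^{-j},\qquad \delta_jc_{ij}\leq 2^{-j}.
\end{equation}
The curve $M_j\setminus B_j$ is closed in $U_j$ and is not compact, so $\varphi_j$ is unbounded on it. Thus for each $j\geq 0$, once $\delta_j$ is known, we can choose $p_j\in M_j\setminus(B_j\cup F_{j-1})$ with
\begin{equation}\label{eq:far}
\delta_j\varphi_j(p_j)>j.
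\end{equation}
Let $X$ be the resulting surface, and define
\[
\varphi=\sum_{j=0}^{\infty}\delta_j\varphi_j.
\]

\begin{proposition}\label{prop:exh}
The function $\varphi$ is a smooth strictly psh exhaustion of $X$, and $\int_X(\ddc\varphi)^2<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1}. Each $\varphi_j$ is smooth and psh on $X$. By the first inequality in \eqref{eq:delta}, the series converges with all derivatives on the compact subsets of each $X_i$. So $\varphi$ is smooth and psh. The map $\iota_{i+1}$ is an immersion on $X_i$, since $X_i$ does not meet $F_i\cup E_i$. Hence $\varphi_{i+1}$ is strictly psh on $X_i$, and $\varphi$ is strictly psh everywhere.

\textbf{Step 2}. We show that $\{\varphi\leq j\}$ is compact for each integer $j\geq 0$. Consider
\[
L_j=\bigl\{z\in U_{j+1}:\delta_{j+1}\varphi_{j+1}(z)\leq j,\ \ \delta_j\varphi_j(\rho_j(z))\leq j\bigr\}.
\]
This set is compact, because $\varphi_{j+1}$ is an exhaustion of $U_{j+1}$. By \eqref{eq:far}, it does not meet $\rho_j^{-1}(p_j)$. So by \eqref{eq:UX}, it is a compact subset of $X_j$.

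Let $z\in X$ satisfy $\varphi(z)\leq j$. All the terms of the series are non-negative, so \eqref{eq:far} gives $\pi_j(z)\neq p_j$. By \eqref{eq:pi}, we have $z\in X_j$, and then $z\in L_j$. Thus $\{\varphi\leq j\}$ is a closed subset of $L_j$.

\textbf{Step 3}. The set $X\setminus X_0$ has measure zero. By monotone convergence, Lemma~\ref{lma:mixed} and \eqref{eq:delta},
\begin{equation}\label{eq:mass}
\int_X(\ddc\varphi)^2=\sum_{i,j}\delta_i\delta_j\,(D_i\cdot D_j)\leq D_0^2+\sum_{j\geq 1}(2j+1)2^{-j}<\infty.
\end{equation}
\end{proof}

\subsection{The curvature estimate}

\begin{proposition}\label{prop:ric}
Let $\theta=\ddc\varphi+\rd\varphi\wedge\dc\varphi$. There is a constant $C$ such that
\[
\theta^2\leq Ce^{\varphi}\,\sigma\wedge\bar\sigma\qquad\text{on }X.
\]
\end{proposition}

\begin{proof}
Since $\sum_j\delta_j\leq 2$, the Cauchy--Schwarz inequality gives
\[
\rd\varphi\wedge\dc\varphi\leq 2\sum_j\delta_j\,\rd\varphi_j\wedge\dc\varphi_j.
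\]
So $\theta\leq 2\sum_j\delta_j\theta_j$. By Lemma~\ref{lma:mixed} and \eqref{eq:delta}, we have on $X_0$
\[
\theta^2\leq 4\Bigl(c_{00}+\sum_{j\geq 1}(2j+1)2^{-j}\Bigr)(1+|x|^2)\,\sigma\wedge\bar\sigma.
\]
Now $1+|x|^2\leq e^{\varphi_0}\leq e^{\varphi}$. The estimate extends from $X_0$ to $X$ by continuity.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $n\geq 2$, and put
\[
X'=X\times\C^{n-2},\qquad \varphi'(z,w)=\varphi(z)+\log(1+|w|^2).
\]
Then $X'$ is a simply connected Stein manifold with trivial canonical bundle and $\dim H^2(X',\R)=\infty$. There is a function $\psi$ such that $(\varphi',\psi)$ is admissible. The ring $\mathcal{P}$ of holomorphic functions $h$ on $X'$ with $|h|\leq e^{C(1+\varphi')}$ for some $C$ is not Noetherian.
\end{theorem}

\begin{proof}
The assertions on the topology and on the canonical bundle follow from Proposition~\ref{prop:top}. By Proposition~\ref{prop:exh} and Fubini's theorem, $\varphi'$ is a smooth strictly psh exhaustion of finite Monge--Amp\`ere mass. In particular, $X'$ is Stein.

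Let $\beta=\ddc e^{\varphi'}$, and define the smooth function $\psi$ by
\[
\beta^n=e^{\psi}\,\sigma\wedge\bar\sigma\wedge\rd\lambda(w).
\]
As $\sigma$ is holomorphic and nowhere zero, $\Ric\beta=-\ddc\psi$. The first and second derivatives of $\log(1+|w|^2)$ are bounded, so $\beta\leq Ce^{\varphi'}(\theta+\ddc|w|^2)$ for some $C$. Proposition~\ref{prop:ric} now gives
\[
\psi\leq(n+1)\varphi'+C'
\]
for some $C'$. Thus $(\varphi',\psi)$ is admissible.

Let $I_j\subseteq\mathcal{P}$ be the ideal of functions vanishing on $E_i^{\circ}\times\C^{n-2}$ for all $i\geq j$. These ideals increase with $j$. By \eqref{eq:pi} and the bound $\varphi_{j+2}\leq\varphi/\delta_{j+2}$, the components of $\iota_{j+2}\circ\pi_{j+2}-\iota_{j+2}(p_{j+2})$ belong to $I_{j+2}$. They do not all vanish on $E_j^{\circ}$, where $\iota_{j+2}$ is an immersion. So $I_j\neq I_{j+2}$ for every $j$.
\end{proof}

\begin{remark}
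The mass \eqref{eq:mass} is the self-intersection number of the nef b-divisor $\sum_j\delta_jD_j$, in the sense of \cite{DF22}. The valuations $2^{-j}\ord_{M_j}$ converge to an infinitely singular valuation of finite thinness, in the sense of \cite{FJ04}. We do not use either description.
\end{remark}

\part{A criterion without topological hypotheses}\label{part:2}

\section{Bergman kernel estimates}\label{sec:berg}

In this section and the next, $X$ is a connected complex manifold of dimension $n$ with an admissible pair $(\varphi,\psi)$. We assume (d) only where we say so.

\subsection{A generically finite map}\label{subsec:setup}

Fix an algebraic chart $\Omega\subseteq X$, given by $\Phi\in\cA^N$. Among the components of $\Phi$, choose a transcendence basis $f=(f_1,\ldots,f_n)$ of the function field of $\Omega$. Choose a linear combination $v$ of the components of $\Phi$ that generates this field over $\C(f)$. Let $R\in\C[a_1,\ldots,a_n,b]$ be an irreducible polynomial with $R(f,v)=0$.

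The map $(f,v)\colon\Omega\to\{R=0\}$ is birational. So there is a non-zero polynomial $Q\in\C[a_1,\ldots,a_n]$ such that $(f,v)$ induces an isomorphism
\begin{equation}\label{eq:V}
V:=\{z\in\Omega:Q(f(z))\neq 0\}\ \xrightarrow{\ \sim\ }\ \{(a,b):R(a,b)=0,\ Q(a)\neq 0\}.
\end{equation}
We take $Q$ divisible by the leading coefficient and by the discriminant of $R$ with respect to $b$. Then $V$ is a smooth affine variety, $f\colon V\to\{Q\neq 0\}$ is a finite unramified covering, and $X\setminus V$ is a proper analytic subset of $X$.

Every $h\in\cA$ is regular on $V$. Hence there are a polynomial $T_h$ and an integer $m_h\geq 0$ such that
\begin{equation}\label{eq:h}
Q(f)^{m_h}\,h=T_h(f,v).
\end{equation}
By continuity, this identity and the identity $R(f,v)=0$ hold on all of $X$.

Define a smooth positive volume form $\mu$ and a function $u$ on $X$ by
\[
\mu=e^{-\psi}\beta^n,\qquad f^*\rd\lambda=e^{u}\mu.
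\]
In local coordinates, up to an additive constant,
\begin{equation}\label{eq:u}
u=\log|\Jac f|^2+\psi-\log\det\beta.
\end{equation}
By (b), the function $u$ is psh on $X$. It is smooth on $V$.

\subsection{The basic estimate}

The following proposition uses Demailly's method \cite{Dem92} of bounding a Bergman kernel from below by extension from a point.

\begin{proposition}\label{prop:berg}
For each $k\geq 0$, there are finitely many $h_1,\ldots,h_r\in\cA$ such that
\[
e^{u+k\varphi}\leq|h_1|^2+\cdots+|h_r|^2\qquad\text{on }V.
\]
\end{proposition}

\begin{proof}
Put $\chi=(1+|f|^2)^{2n}$. Let $\cH$ be the Hilbert space of functions $h\in\cO(X)$ with
\[
\|h\|^2:=\int_X|h|^2\chi^{-1}e^{-k\varphi}\,\mu<\infty.
\]

\textbf{Step 1}. We show that $\cH$ is a finite-dimensional subspace of $\cA$. Let $h\in\cH$ and $0<p<2$. Distinguishing whether or not $|h|^{2-p}\geq\chi$, we get
\[
|h|^p\leq|h|^2\chi^{-1}+\chi^{p/(2-p)}.
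\]
By (b), we have $\mu\geq e^{-A(1+\varphi)}\beta^n$. So the first term on the right is integrable against $e^{-C\varphi}\beta^n$ for large $C$. For small $p$ and large $C$, the second term is integrable as well, by \eqref{eq:finite} and because $f_i\in\cA$. Thus $\cH\subseteq\cA$. A Hilbert space of countable dimension is finite-dimensional by Baire's theorem.

\textbf{Step 2}. Fix $z\in V$ and put $a=f(z)$. For $0\leq i\leq n$, let
\[
V_i=V\cap\{f_{i+1}=a_{i+1},\ldots,f_n=a_n\}.
\]
This is a Stein manifold of pure dimension $i$, and $V_0$ is finite. Start with the function on $V_0$ that equals $1$ at $z$ and $0$ elsewhere. For $i=1,\ldots,n$ in turn, apply Theorem~\ref{thm:OT} on $V_i$ with
\[
s=f_i-a_i,\qquad w=u+k\varphi+2\sum_{l<i}\log(1+|f_l-a_l|^2).
\]
We obtain a holomorphic form $h\,\rd f_1\wedge\cdots\wedge\rd f_n$ on $V$ with $h(z)=1$. Since $e^{-u}f^*\rd\lambda=\mu$, it satisfies
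\[
\int_V|h|^2\prod_{l=1}^n(1+|f_l-a_l|^2)^{-2}\,e^{-k\varphi}\,\mu\leq C_1e^{-u(z)-k\varphi(z)},
\]
where $C_1$ depends only on $n$. In particular, $h$ is locally square integrable on $X$, so it extends holomorphically across $X\setminus V$. From $1+|f_l-a_l|^2\leq 2(1+|a|^2)(1+|f|^2)$, we deduce that
\[
\|h\|^2\leq C_2\,\chi(z)\,e^{-u(z)-k\varphi(z)},
\]
with $C_2$ independent of $z$.

\textbf{Step 3}. Let $(e_i)$ be an orthonormal basis of $\cH$. Then $1=|h(z)|^2\leq\|h\|^2\sum_i|e_i(z)|^2$. Hence
\[
e^{u+k\varphi}\leq C_2\,(1+|f|^2)^{2n}\sum_i|e_i|^2\qquad\text{on }V.
\]
On expanding, the right-hand side becomes a finite sum of squared moduli of elements of $\cA$.
\end{proof}

As a first consequence, the algebra $\cA$ detects whether an arc goes to infinity.

\begin{corollary}\label{cor:arc}
Let $\gamma\colon\{0<|t|<r_0\}\to V$ be holomorphic. Assume that $h\circ\gamma$ is bounded near $0$ for every $h\in\cA$. Then there is a sequence $t_l\to 0$ such that $\gamma(t_l)$ converges in $X$.
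\end{corollary}

\begin{proof}
Let $m_u(\tau)$ and $m_{\varphi}(\tau)$ be the mean values of $u\circ\gamma$ and $\varphi\circ\gamma$ on the circle $|t|=e^{-\tau}$. They are finite convex functions of $\tau$. In particular, there is $c>0$ such that $m_u(\tau)\geq-c\tau$ for large $\tau$.

By Proposition~\ref{prop:berg}, for each $k>0$ the function $m_u+km_{\varphi}$ is bounded from above as $\tau\to\infty$. Therefore $\limsup_{\tau\to\infty}m_{\varphi}(\tau)/\tau\leq c/k$ for all $k$. Being convex, $m_{\varphi}$ must be non-increasing. So all small circles contain points that $\gamma$ maps into one fixed sublevel set of $\varphi$, and this set is compact.
\end{proof}

\subsection{A uniform bound for vanishing orders}

The next proposition is the only place where (d) is used directly. It is an analytic relative of the fact that a klt pair has only finitely many exceptional divisors of non-positive discrepancy \cite[Proposition~2.36]{KM98}.

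\begin{proposition}\label{prop:order}
Assume \textup{(d)}. There is an integer $\ell\geq 1$ such that
\[
\ord_x\bigl(Q(f)\cdot\Jac f\bigr)\leq\ell\qquad\text{for all }x\in X.
\]
Here the Jacobian is taken in any local coordinates at $x$.
\end{proposition}

\begin{proof}
Fix $k$ such that $\nu=e^{-k\varphi}\mu$ has finite mass. Let $W$ be a smooth projective compactification of $V$ such that $W\setminus V$ is a divisor. Fix a smooth positive volume form $\nu_0$ on $W$, and write $\nu=\varrho\,\nu_0$ on $V$.

\textbf{Step 1}. We claim that $\varrho\in L^{1+\epsilon}(W,\nu_0)$ for some $\epsilon>0$.

Work in a small coordinate ball around a point of $W$, on which $W\setminus V$ has an equation $s$. Let $J$ be the Jacobian of $f$ in these coordinates. It is meromorphic, and it is holomorphic and nowhere zero on $\{s\neq 0\}$. For an integer $c\geq 0$, the function
\[
w=u+k\varphi-\log|J|^2+c\log|s|^2
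\]
is psh on $\{s\neq 0\}$. The functions $h_i$ in Proposition~\ref{prop:berg} are regular on $V$, so they have poles of finite order along $\{s=0\}$. The same is true of $1/J$. Hence, after shrinking the ball, $w$ is bounded from above for large $c$. It then extends to a psh function on the ball.

The density of $\nu$ in our coordinates is $|s|^{2c}e^{-w}$, and it is integrable. By Theorem~\ref{thm:GZ}, the function $|s|^{2c}e^{-(1+\epsilon)w}$ is integrable near the center of the ball for some $\epsilon>0$. As $s$ is bounded, so is $(|s|^{2c}e^{-w})^{1+\epsilon}$. The claim follows from the compactness of $W$.

\textbf{Step 2}. Write $|Q(f)|^2f^*\rd\lambda=\kappa\,\nu_0$ on $V$. Locally on $W$, the function $\kappa$ is a smooth positive function times the squared modulus of a non-zero meromorphic function. So $\kappa^{-\alpha}$ is integrable on $W$ for all small $\alpha>0$. By Step~1 and H\"older's inequality, there is $\eta>0$ such that
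\[
\int_V\bigl(|Q(f)|^2e^{u+k\varphi}\bigr)^{-\eta}\,\nu=\int_V\varrho^{1+\eta}\kappa^{-\eta}\,\nu_0<\infty.
\]

Now regard $V$ as a subset of full measure in $X$. The form $\nu$ is smooth and positive on all of $X$. By \eqref{eq:u}, the function $|Q(f)\Jac f|^{-2\eta}$ is therefore integrable near every $x\in X$. If $Q(f)\Jac f$ vanishes to order $m$ at $x$, it follows that $|z|^{-2\eta m}$ is integrable near $0\in\C^n$. Thus $m<n/\eta$.
\end{proof}

\section{Arcs of bounded degree}\label{sec:arcs}

We keep the notation of Section~\ref{subsec:setup}, assume (d), and fix $\ell$ as in Proposition~\ref{prop:order}. The first lemma is an instance of Tougeron's implicit function theorem \cite{Tou72}.

\begin{lemma}\label{lma:lift}
For every $x\in X$, there is a holomorphic germ $\gamma\colon(\C,0)\to(X,x)$ such that the components of $P=f\circ\gamma$ are polynomials of degree at most $2\ell$, and $\ord_0Q(P)\leq\ell$.
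\end{lemma}

\begin{proof}
Take coordinates centered at $x$, and let $\gamma_0(t)=t\xi$ for a general vector $\xi$. Let $\Lambda(t)$ be the Jacobian matrix of $f$ at $\gamma_0(t)$, and let $J=\det\Lambda$. By Proposition~\ref{prop:order}, both $J$ and $Q(f\circ\gamma_0)$ have order at most $\ell$ at $0$.

Let $P$ be the Taylor polynomial of $f\circ\gamma_0$ of degree $2\ell$. Then $\ord_0Q(P)\leq\ell$, and
\[
P-f\circ\gamma_0=J^2r
\]
for a holomorphic germ $r$ with $r(0)=0$. For $\zeta\in\C^n$ near $0$, Taylor's formula gives
\[
f(\gamma_0+J\zeta)=f\circ\gamma_0+J\Lambda\zeta+J^2q(t,\zeta),
\]
where $q$ is holomorphic and $q=O(|\zeta|^2)$. Let $\Lambda'$ be the adjugate of $\Lambda$, so that $\Lambda\Lambda'=J\cdot\mathrm{Id}$. By the usual implicit function theorem, the equation
\[
\zeta=\Lambda'(t)\bigl(r(t)-q(t,\zeta)\bigr)
\]
has a holomorphic solution $\zeta(t)$ with $\zeta(0)=0$. Then $\gamma=\gamma_0+J\zeta$ satisfies $\gamma(0)=x$ and $f\circ\gamma=P$.
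\end{proof}

We combine this with Lemma~\ref{lma:null}. Compactness arguments of this kind are familiar from the theory of arc spaces, see \cite{DL99}. In general they produce only formal arcs. The degree bound is what makes our limit arc convergent.

\begin{proposition}\label{prop:compact}
Assume \textup{(d)}. If $g_1,g_2,\ldots\in\cA$ have no common zero in $X$, then finitely many of them have no common zero in $X$.
\end{proposition}

\begin{proof}
Suppose that for each $j$, the functions $g_1,\ldots,g_j$ have a common zero $x_j$. Let $\gamma_j$ be a germ through $x_j$ given by Lemma~\ref{lma:lift}. There is an integer $e\leq\ell$ such that $\ord_0Q(f\circ\gamma_j)=e$ for infinitely many $j$. We consider only these $j$.

\textbf{Step 1}. We construct a formal limit arc. The unknowns are the coefficients of an $n$-tuple $P(t)$ of polynomials of degree at most $2\ell$, the coefficients of a formal power series $b(t)$, and one more number $c$. With the notation of \eqref{eq:h}, impose the conditions
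\begin{align}
R(P,b)&=0,\label{eq:sys1}\\
c\,Q(P)&\equiv t^e \pmod{t^{e+1}},\label{eq:sys2}\\
T_h(P,b)&\equiv 0 \pmod{t^{em_h}}\qquad\text{for all }h\in\cA,\label{eq:sys3}\\
T_{g_i}(P,b)&\equiv 0 \pmod{t^{em_{g_i}+1}}\qquad\text{for all }i\geq 1.\label{eq:sys4}
\end{align}
Comparing the coefficients of the powers of $t$ turns them into polynomial equations in countably many unknowns.

Take $(P,b)=(f\circ\gamma_j,v\circ\gamma_j)$ and the appropriate value of $c$. By \eqref{eq:h}, this solves \eqref{eq:sys1}, \eqref{eq:sys2} and \eqref{eq:sys3}, and it solves \eqref{eq:sys4} for $i\leq j$. So every finite subsystem has a solution. By Lemma~\ref{lma:null}, the whole system has a solution $(P,b,c)$.

\textbf{Step 2}. By \eqref{eq:sys2}, the polynomial $Q(P)$ is not zero. The leading coefficient of $R$ divides $Q$, so $R(P(t),\cdot)$ is a non-zero polynomial over $\C[t]$. By \eqref{eq:sys1}, the series $b$ is algebraic over $\C(t)$, and hence convergent. Through \eqref{eq:V}, the pair $(P,b)$ defines a holomorphic map $\gamma$ from a small punctured disk to $V$.

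By \eqref{eq:h} and \eqref{eq:sys3}, the function $h\circ\gamma$ is bounded near $0$ for every $h\in\cA$. Corollary~\ref{cor:arc} gives a sequence $t_l\to 0$ such that $\gamma(t_l)$ converges to a point $x\in X$. By \eqref{eq:h} and \eqref{eq:sys4}, we have $g_i(\gamma(t))\to 0$ as $t\to 0$ for every $i$. So $x$ is a common zero of all the $g_i$, contrary to the hypothesis.
\end{proof}

\section{The algebraicity criterion}\label{sec:crit}

\begin{theorem}\label{thm:int}
Let $(\varphi,\psi)$ be an admissible pair on $X$ such that $\int_Xe^{-\psi-k\varphi}\beta^n<\infty$ for some $k\geq 0$. Then $X$ is biholomorphic to a smooth affine variety.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:charts}, the manifold $X$ is covered by countably many algebraic charts $X_{g_i}$. By Proposition~\ref{prop:compact}, finitely many of them suffice. Each $g_i$ is regular on each chart, so every finite intersection of these charts is an algebraic variety and has finite-dimensional cohomology. By the Mayer--Vietoris sequence, $H^*(X,\R)$ is finite-dimensional. Thus (c) holds, and Theorem~\ref{thm:Dem} applies.
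\end{proof}

\begin{theorem}\label{thm:crit}
For a connected complex manifold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is biholomorphic to a smooth affine variety;
\item $X$ carries an admissible pair $(\varphi,\psi)$ with $|\psi|\leq A(1+\varphi)$ for some $A$;
\item $X$ carries an admissible pair satisfying \textup{(d)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\implies$ (3) follows from \eqref{eq:finite}, and (3) $\implies$ (1) is Theorem~\ref{thm:int}.

(1) $\implies$ (2): We use the pair from \cite[\S10]{Dem85}. Let $X\subseteq\C^N$ be closed and smooth of dimension $n$, and let $P_1,\ldots,P_m$ generate its ideal. For $I\subseteq\{1,\ldots,m\}$ with $|I|=N-n$, write $\rd P_I=\bigwedge_{i\in I}\rd P_i$. Put
\[
\varphi=\log(1+|z|^2),\qquad \psi=\log\sum_I|\rd P_I|^2,
\]
where the norms are Euclidean. Then $\int_X(\ddc\varphi)^n=\deg X$, and $\beta$ is a constant multiple of the induced Euclidean metric.

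Let $w_1,\ldots,w_n$ be linear functions that are local coordinates on $X$. Let $\omega$ be the local generator of the determinant of the conormal bundle such that
\[
\omega\wedge\rd w_1\wedge\cdots\wedge\rd w_n=\rd z_1\wedge\cdots\wedge\rd z_N.
\]
Taking norms, we see that $|\omega|^2$ is a constant multiple of $\det\beta$. Along $X$, we have $\rd P_I=a_I\omega$, where the $a_I$ are holomorphic and have no common zero. Up to a constant, $\psi-\log\det\beta=\log\sum_I|a_I|^2$, which is smooth and psh.

Finally, $e^{\psi}$ is the sum of the squared moduli of finitely many polynomials, so $\psi\leq A(1+\varphi)$ for some $A$. These polynomials have no common zero on $X$. By the Nullstellensatz, some combination of them with polynomial coefficients equals $1$ on $X$. The Cauchy--Schwarz inequality then gives $\psi\geq-A(1+\varphi)$, after increasing $A$.
\end{proof}

\begin{corollary}
Let $\varphi$ be a smooth strictly psh exhaustion of a connected complex manifold $X$ of dimension $n$. Assume that $\int_X(\ddc\varphi)^n<\infty$ and that $\Ric(\ddc e^{\varphi})\geq-A\,\ddc\varphi$ for some $A\geq 0$. Then $X$ is biholomorphic to a smooth affine variety.
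\end{corollary}

\begin{proof}
Add a constant to $\varphi$ to make it non-negative, and apply Theorem~\ref{thm:crit} with $\psi=A\varphi$.
\end{proof}

Theorem~\ref{thm:counter} shows that the lower bound for $\psi$ in Theorem~\ref{thm:crit}(2) cannot be omitted. We end by observing that the upper bound cannot be omitted either.

\begin{example}\label{ex:punct}
Let $X=\C\setminus\{1,2,3,\ldots\}$ and
\[
\varphi=\log(1+|z|^2)+\sum_{j\geq 1}2^{-j}\log\bigl(1+|z-j|^{-2}\bigr).
\]
This is a smooth strictly subharmonic exhaustion with $\int_X\ddc\varphi=2$. Define $\psi$ by $\beta=e^{\psi}\ddc|z|^2$. Then $\Ric\beta=-\ddc\psi$. Since $\beta\geq e^{\varphi}\ddc\log(1+|z|^2)$, we have
\[
\psi\geq\varphi-2\log(1+|z|^2)\geq-\varphi.
\]
However, $X$ has infinitely many ends, so it is not an affine curve.
\end{example}

\end{document}
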